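\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\nin}{n_{\rm in}}
\newcommand{\vin}{v_{\rm in}}

\begin{document}

\title[A short proof of blow-up suppression near Couette flow]{A short proof of blow-up suppression for a supercritical volume-filling chemotaxis-fluid model near Couette flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the parabolic-elliptic Keller-Segel-Navier-Stokes system with sensitivity $n^2+n$ on $\T\times\R$. Wang, Wang and Zhang proved that a sufficiently strong Couette flow $(Ay,0)$ prevents blow-up when the cell mass is less than $2\pi/\sqrt3$. We give a short, self-contained proof of their theorem, which works for every mass. The zero mode of the density is bounded by one application of the maximum principle, and the non-zero mode by Duhamel's formula. No sharp interpolation inequality, Moser iteration or enhanced dissipation of the vorticity is needed.
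\end{abstract}

\maketitle

{\small {\bf Keywords:} Keller-Segel; volume filling; Couette flow; maximum principle; arbitrary mass}

\section{Introduction}

On the cylinder $\T\times\R$, where $\T=\R/2\pi\mathbb Z$, consider the system
\begin{equation}\label{model}
\left\{
\begin{array}{l}
\partial_tn+u\cdot\nabla n=\Delta n-\nabla\cdot\big((n^2+n)\nabla c\big),\\
c-\Delta c=n,\\
\partial_tu+u\cdot\nabla u+\nabla P=\Delta u+ne_2,\qquad \nabla\cdot u=0.
\end{array}
\right.
\end{equation}
It describes cells of density $n$ that emit an attractant $c$ and are suspended in a fluid with velocity $u$ and pressure $P$. The first equation is the case $Q(n)=n+1$ of the volume-filling law of Painter and Hillen \cite{PH}, in which the diffusivity is $Q-nQ'$ and the sensitivity is $nQ$.

A quadratic sensitivity is supercritical in two dimensions. In a disc without fluid it produces unbounded solutions: see Winkler \cite{Win} for the fully parabolic system and Winkler-Djie \cite{WD} for a parabolic-elliptic variant.

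{\it For which masses does a strong shear flow rule this out, and how simply can one prove it?} The closest results are the following.

{\bf Linear sensitivity.} Blow-up was suppressed by mixing flows in Kiselev-Xu \cite{KX} and by shear flows in Bedrossian-He \cite{BH}. Zeng-Zhang-Zi \cite{ZZZ} treated the Navier-Stokes coupling near Couette flow on $\T\times\R$. Deng-Shi-Wang \cite{DSW} used the Green's function of Couette flow to obtain global solutions in $\R^3$.

{\bf Superlinear sensitivity.} Wang-Wang-Zhang \cite{WWZ} proved global existence for \eqref{model} near a strong Couette flow when the mass is less than $2\pi/\sqrt3$. Two later papers reach arbitrary mass for different problems. Chen-Wang-Yang-Zhang \cite{CWYZ} work on $\R^2$, with data in anisotropic weighted spaces, and L.~Wang \cite{Wang} works on $\T\times\R$ with $Q(n)=(1+n)^\alpha$, $0<\alpha<1$. Both quote \cite{WWZ}, with its mass restriction, for \eqref{model} on the cylinder, and we know of no other proof of that result.

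{\bf One dimension.} Cao-Fuest \cite{CF} showed that a family of critical Keller-Segel systems on an interval has no critical mass. The family includes the fluid-free, one-dimensional version of \eqref{model}. They use the boundedness of the chemical gradient to apply H\"older regularity theory to the accumulated mass, and conclude by an $\varepsilon$-regularity criterion and Moser iteration.

To state the theorem, write $u=(Ay,0)+v$ and $\cL=\partial_t+Ay\partial_x-\Delta$. Then \eqref{model} reads
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
\cL n=-\nabla\cdot F,\qquad F:=nv+(n^2+n)\nabla c,\\
c-\Delta c=n,\\
\cL v+Av_2e_1+v\cdot\nabla v+\nabla P=ne_2,\qquad\nabla\cdot v=0,\\
(n,v)|_{t=0}=(\nin,\vin).
\end{array}
\right.
\end{equation}

\begin{theorem}\label{main}
Let $\nin\in L^1\cap L^\infty(\T\times\R)$, and let $\vin\in H^1(\T\times\R)$ be divergence free. There are constants $A_1$ and $K$, depending only on $\|\nin\|_{L^1\cap L^\infty}$ and $\|\vin\|_{H^1}$, such that for every $A\ge A_1$ the solution of \eqref{sys} exists for all time and
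\[
\sup_{t\ge0}\big(\|n(t)\|_{L^\infty}+\|v(t)\|_{H^1}\big)\le K.
\]
\end{theorem}

\begin{remark}
This contains Theorems 1.1 and 1.2 of \cite{WWZ}, which assume in addition that $\|\nin\|_{L^1}<2\pi/\sqrt3$. (They are stated in vorticity form after the change $t\mapsto t/A$, which does not affect global existence.) It also shows that this mass bound is not sharp, answering a question in \cite[Remark 1.2]{WWZ}.
\end{remark}

\begin{remark}
The proof in \cite{WWZ} applies a weighted space-time estimate from \cite{ZZZ} to both density and vorticity. It bounds the zero mode of $n$ in $L^2$ by a sharp Gagliardo-Nirenberg inequality, then bounds each mode in $L^4$, and reaches $L^\infty$ by Moser iteration. The proof below uses an explicit formula for the linear flow, two energy inequalities for the fluid, and one maximum principle. It contains no energy estimate for $n$, and it quotes only textbook facts.
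\end{remark}

\begin{remark}
Several ideas are borrowed. The bootstrap with separate zero and non-zero modes follows \cite{BH,ZZZ,WWZ}. The formula for the linear flow is Kelvin's \cite{Kel}, and the corresponding Green's function was applied to chemotaxis in \cite{DSW}. That the accumulated mass removes the mass threshold in one dimension was observed in \cite{CF}. Lemma \ref{lem:1d} is Kruzhkov's method of doubling the space variable \cite{Kru} (see also \cite{AC}), combined with the Hopf-Cole substitution. Our contribution is to see that this lemma applies directly to the averaged flux of \eqref{sys}, so that the bootstrap closes on the non-zero mode of $n$ alone.
\end{remark}

\noindent\textbf{Notations}:
\begin{itemize}
\item The zero mode of $f$ is $f_0=\frac1{2\pi}\int_\T f\,dx$, and its non-zero mode is $f_{\neq}=f-f_0$. They are orthogonal in $L^2$. Also $\|f_{\neq}\|_{L^p}\le2\|f\|_{L^p}$ and $\|f_{\neq}\|_{L^2}\le\|\partial_xf\|_{L^2}$.
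\item Spatial norms are over $\T\times\R$ unless $\R$ is indicated, and $L^qL^p$ means $L^q(0,T;L^p)$.
\item We put $M=\|\nin\|_{L^1}$ and always assume $A\ge1$.
\item $C$ is an absolute constant. $K$ is a positive constant depending only on $\|\nin\|_{L^1\cap L^\infty}$ and $\|\vin\|_{H^1}$, and \emph{never on $A$ or $T$}. Both may change at each occurrence.
\end{itemize}

Section \ref{sec:key} reduces \textbf{Theorem \ref{main}} to two propositions. Section \ref{sec:apriori} proves the estimates they require, and Sections \ref{sec:infty} and \ref{sec:E} deduce them. For completeness, Section \ref{sec:local} proves the routine local theory, which is used without proof in \cite{WWZ}.

\section{Key ideas and proof of Theorem \ref{main}}\label{sec:key}

By a solution we mean a mild solution, that is, one satisfying the Duhamel formulas \eqref{mild}.

\begin{lemma}[Local theory]\label{lem:local}
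For data as in Theorem \ref{main}, system \eqref{sys} has a unique maximal solution with
\[
n\in C([0,T^*);L^1)\cap L^\infty_{\rm loc}([0,T^*);L^\infty),\qquad v\in C([0,T^*);H^1).
\]
It has the following properties.
\begin{itemize}
\item[(i)] It is classical for $t>0$, and $n,v\in C((0,T^*);H^r)$ for every $r$.
\item[(ii)] $\|n(t)\|_{L^1}\le M$ and $\limsup_{t\to0}\|n(t)\|_{L^\infty}\le\|\nin\|_{L^\infty}$. If $\nin\ge0$, then $n\ge0$.
\item[(iii)] If $T^*<\infty$, then $\|n(t)\|_{L^\infty}+\|v(t)\|_{H^1}$ is unbounded on $[0,T^*)$.
\end{itemize}
\end{lemma}

For $0<T<T^*$ define
\[
E(T):=\|n_{\neq}\|_{L^\infty L^\infty}+\|n_{\neq}\|_{L^2L^2}.
\]
Our only bootstrap hypothesis is
\begin{equation}\label{boot}
E(T)\le2\|\nin\|_{L^\infty}+2.
\end{equation}
The second term of $E$ controls the fluid. The first term, together with the mass, controls $\nabla c$. As a result, the flux in the averaged equation
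\begin{equation}\label{zero}
\partial_tn_0-\partial_y^2n_0=-\partial_yF_{2,0}
\end{equation}
satisfies $|F_{2,0}|\le K(1+n_0^2)$ pointwise. For a primitive of $n_0$ this is quadratic growth in the gradient, which in one dimension still permits a gradient bound. That gives the first proposition.

\begin{proposition}\label{prop:infty}
If \eqref{boot} holds, then $\|n\|_{L^\infty L^\infty}+\|v\|_{L^\infty H^1}\le K$.
\end{proposition}

Once $n$ is bounded, $F$ can be treated as a forcing term, and the shear makes its effect on $n_{\neq}$ small.

\begin{proposition}\label{prop:E}
There is a constant $K_1$, depending only on $\|\nin\|_{L^1\cap L^\infty}$ and $\|\vin\|_{H^1}$, such that \eqref{boot} implies
\[
E(T)\le2\|\nin\|_{L^\infty}+K_1A^{-1/6}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A\ge A_1:=\max\{1,K_1^6\}$ and put $D=2\|\nin\|_{L^\infty}$. By Lemma \ref{lem:local}, $E$ is continuous on $(0,T^*)$ and $E(0+)\le D$. By Proposition \ref{prop:E}, it takes no value in $(D+1,D+2]$. Hence \eqref{boot} holds for all $T<T^*$. Proposition \ref{prop:infty} now gives the uniform bound, and Lemma \ref{lem:local}(iii) gives $T^*=\infty$.
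\end{proof}

\section{A priori estimates}\label{sec:apriori}

We use the standard heat estimates on $\T\times\R$: for $t>0$ and $1\le p\le\infty$,
\begin{equation}\label{heat}
\|e^{t\Delta}\nabla g\|_{L^p}\le Ct^{-1/2}\|g\|_{L^p},\qquad
\|e^{t\Delta}\nabla g\|_{L^\infty}\le C(1+t^{-3/4})\|g\|_{L^4}.
\end{equation}

\subsection{Space-time estimate}
Let $S(t)$ be the solution operator of $\cL f=0$. It commutes with averaging in $x$, and it can be compared directly with the heat semigroup.

\begin{lemma}\label{lem:S}
For $t>0$ and $1\le p\le\infty$,
\[
\|S(t)f\|_{L^p}\le\|e^{t\Delta/8}f\|_{L^p},\qquad
\|S(t)f_{\neq}\|_{L^p}\le Ce^{-A^2t^3/21}\|e^{t\Delta/8}f_{\neq}\|_{L^p}.
\]
\end{lemma}

\begin{proof}
The function $g(t,x,y)=(S(t)f)(x+Aty,y)$ has the same $L^p$ norms as $S(t)f$ and solves $\partial_tg=\partial_x^2g+(\partial_y-At\partial_x)^2g$. Hence $\hat g(t,k,\eta)=e^{-q}\hat f(k,\eta)$, where
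\begin{equation}\label{q}
\begin{aligned}
q&=\int_0^t\big(k^2+(\eta-Ask)^2\big)\,ds\\
&=\frac t8(k^2+\eta^2)+\frac{A^2t^3}{21}k^2+\frac{7t}8\Big(k^2+\big(\eta-\tfrac47Atk\big)^2\Big).
\end{aligned}
\end{equation}
The last term is a positive definite quadratic form in $(k,\eta)$. Its factor in $e^{-q}$ therefore acts by convolution with a Gaussian probability density, which increases no $L^p$ norm. Thus
\[
\|S(t)f\|_{L^p}\le\|e^{\tau\partial_x^2}e^{t\Delta/8}f\|_{L^p},\qquad\tau=A^2t^3/21.
\]
The operator $e^{\tau\partial_x^2}$ is a contraction on $L^p$. This proves the first bound, and also the second when $\tau\le1$. On functions with vanishing zero mode, $e^{\tau\partial_x^2}$ is convolution in $x$ with $\frac1{2\pi}\sum_{k\ne0}e^{-\tau k^2+ikx}$. For $\tau\ge1$ this kernel is bounded by $Ce^{-\tau}$, which finishes the proof.
\end{proof}

\begin{lemma}\label{lem:spacetime}
For every $0<T<T^*$,
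\[
E(T)\le2\|\nin\|_{L^\infty}+CA^{-1/6}\big(\|\nin\|_{L^2}+\|F\|_{L^\infty L^4}+\|F_{\neq}\|_{L^2L^2}\big).
\]
\end{lemma}

\begin{proof}
By Duhamel's formula,
\[
n_{\neq}(t)=S(t)(\nin)_{\neq}-\int_0^tS(t-s)\nabla\cdot F_{\neq}(s)\,ds.
\]
By Lemma \ref{lem:S}, the first term has norm at most $2\|\nin\|_{L^\infty}$ in $L^\infty L^\infty$ and at most $CA^{-1/3}\|\nin\|_{L^2}$ in $L^2L^2$. For the second term, put $\kappa(t)=(1+t^{-3/4})e^{-A^2t^3/21}$. For any vector field $G$, Lemma \ref{lem:S} and \eqref{heat} give
\[
\|S(t)\nabla\cdot G_{\neq}\|_{L^\infty}\le C\kappa(t)\|G\|_{L^4},\qquad
\|S(t)\nabla\cdot G_{\neq}\|_{L^2}\le C\kappa(t)\|G_{\neq}\|_{L^2}.
\]
The substitution $t=A^{-2/3}s$ shows that $\int_0^\infty\kappa\,dt\le CA^{-1/6}$. Young's convolution inequality in time now gives the claim.
\end{proof}

\subsection{Elliptic estimates}

\begin{lemma}\label{lem:c}
We have $\|\nabla c_0\|_{L^\infty}\le M$ and $\|\nabla c_{\neq}\|_{L^p}\le C\|n_{\neq}\|_{L^p}$ for $1\le p\le\infty$. In particular, \eqref{boot} implies $\|\nabla c\|_{L^\infty L^\infty}\le K$.
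\end{lemma}

\begin{proof}
Since $c_0=\frac12e^{-|y|}*n_0$, we have $|\partial_yc_0|\le\frac12\|n_0\|_{L^1(\R)}\le M$. The second bound follows from \eqref{heat} and $c_{\neq}=\int_0^\infty e^{-s}e^{s\Delta}n_{\neq}\,ds$.
\end{proof}

\subsection{A priori estimates for the velocity}

\begin{lemma}\label{lem:v}
Let $|v|_0$ denote the zero mode of $|v|$. If \eqref{boot} holds, then
\[
\|v\|_{L^\infty H^1}+\|v_{\neq}\|_{L^2L^2}+\big\||v|_0\big\|_{L^\infty L^\infty}\le K.
\]
\end{lemma}

\begin{proof}
The vorticity $\omega=\partial_yv_1-\partial_xv_2$ solves $\cL\omega+v\cdot\nabla\omega=-\partial_xn_{\neq}$. Multiply by $2\omega$ and integrate, first in $x$ and then in $y$. The transport terms vanish, so
\[
\frac d{dt}\|\omega\|_{L^2}^2+2\|\nabla\omega\|_{L^2}^2=2\int n_{\neq}\,\partial_x\omega\,dxdy\le\|n_{\neq}\|_{L^2}^2+\|\nabla\omega\|_{L^2}^2.
\]
By \eqref{boot}, it follows that
\begin{equation}\label{omega}
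\|\omega\|_{L^\infty L^2}+\|\nabla\omega\|_{L^2L^2}\le K.
\end{equation}
Since $v$ and $v_{\neq}$ are divergence free, Poincar\'e's inequality in $x$ gives
\begin{equation}\label{BS}
\|\nabla v\|_{L^2}=\|\omega\|_{L^2},\qquad
\|v_{\neq}\|_{H^1}\le C\|\omega_{\neq}\|_{L^2}\le C\min\{\|\omega\|_{L^2},\|\nabla\omega\|_{L^2}\}.
\end{equation}

It remains to bound $v_0$ in $L^2$. We have $v_{2,0}=0$, because $\partial_yv_{2,0}=0$ and $v\in L^2$. Averaging the equation for $v_1$ therefore yields
\[
\partial_tv_{1,0}-\partial_y^2v_{1,0}=-\partial_y(v_{1,\neq}v_{2,\neq})_0.
\]
Testing with $2v_{1,0}$ and using $H^1\subset L^4$ and \eqref{BS}, we get
\[
\frac d{dt}\|v_{1,0}\|_{L^2}^2\le\|v_{\neq}\|_{L^4}^4\le C\|\omega\|_{L^2}^2\|\nabla\omega\|_{L^2}^2.
\]
By \eqref{omega}, the time integral of the right side is at most $K$. Together with \eqref{omega} and \eqref{BS}, this bounds the first two norms in the lemma. For the third, $\||v|_0\|_{L^\infty(\R)}\le C\||v|_0\|_{H^1(\R)}\le C\|v\|_{H^1}$.
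\end{proof}

\subsection{A priori estimate for the zero mode}

\begin{lemma}\label{lem:1d}
Let $\rho\in C([0,T];L^1(\R))$, with $\rho(0)\in L^\infty(\R)$, be a classical solution of $\partial_t\rho-\partial_y^2\rho=-\partial_yf$ on $(0,T]\times\R$. Suppose that, for constants $m\ge0$ and $B>0$,
\[
\|\rho(t)\|_{L^1(\R)}\le m,\qquad|f|\le B(1+\rho^2).
\]
Then $|\rho|\le e^{Bm}\big(\|\rho(0)\|_{L^\infty(\R)}+m+B\big)$ on $(0,T]\times\R$.
\end{lemma}

\begin{proof}
Put $\Lambda=e^{Bm}$ and $\mu=\|\rho(0)\|_{L^\infty(\R)}$. For $(a,b)$ in the strip $0\le\ell:=b-a\le1$, define
\[
W(t,a,b)=\int_a^b\rho(t,y)\,dy,\qquad Z=\frac{e^{BW}-1}B.
\]
These functions are continuous up to $t=0$, and $|Z|\le\Lambda|W|\le\Lambda m$. Let $\nabla$ and $\Delta$ act on $(a,b)$. Since $\nabla W=(-\rho(t,a),\rho(t,b))$, integrating the equation over $(a,b)$ gives
\[
(\partial_t-\Delta)W=f(t,a)-f(t,b)\le2B+B|\nabla W|^2.
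\]
The exponential removes the gradient term:
\[
(\partial_t-\Delta)Z=e^{BW}\big((\partial_t-\Delta)W-B|\nabla W|^2\big)\le2B\Lambda.
\]
We compare $Z$ with
\[
h=\Lambda\big((\mu+m)\ell+B\ell(1-\ell)\big),\qquad(\partial_t-\Delta)h=4B\Lambda.
\]
At $\ell=0$ we have $Z=0=h$. At $\ell=1$ we have $Z\le\Lambda m\le h$. At $t=0$ we have $Z\le\Lambda\mu\ell\le h$. So for each $\varepsilon>0$, the function $Z-h-\varepsilon(a^2+b^2+4t)$ is a strict subsolution of the heat equation, is nonpositive on the parabolic boundary, and tends to $-\infty$ at spatial infinity. By the maximum principle it is nonpositive, and letting $\varepsilon\to0$ gives $Z\le h$.

Divide by $\ell$ and let $b\downarrow a$. This yields $\rho(t,a)\le\Lambda(\mu+m+B)$. The same argument applies to $(-\rho,-f)$.
\end{proof}

\section{The $L^\infty$ bound on the density and proof of Proposition \ref{prop:infty}}\label{sec:infty}

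\begin{proof}[Proof of Proposition \ref{prop:infty}]
The bound on $v$ is part of Lemma \ref{lem:v}. By \eqref{boot} and Lemma \ref{lem:c}, we have $|n|\le|n_0|+K$ and $|\nabla c|\le K$. Hence $|F|\le K(1+|v|)(1+n_0^2)$. Averaging in $x$ and using Lemma \ref{lem:v}, we obtain
\[
|F_{2,0}|\le K(1+|v|_0)(1+n_0^2)\le K(1+n_0^2).
\]
Now apply Lemma \ref{lem:1d} to \eqref{zero}, with $m=M$ and $B=K$. It gives $\|n_0\|_{L^\infty L^\infty}\le K$, and therefore $\|n\|_{L^\infty L^\infty}\le K$.
\end{proof}

\section{The bound on $E(T)$ and proof of Proposition \ref{prop:E}}\label{sec:E}

\begin{proof}[Proof of Proposition \ref{prop:E}]
By Lemma \ref{lem:spacetime}, it suffices to bound $\|F\|_{L^\infty L^4}$ and $\|F_{\neq}\|_{L^2L^2}$ by $K$. By Proposition \ref{prop:infty} and Lemmas \ref{lem:c} and \ref{lem:v}, the functions $n$, $n_0$, $\nabla c$, $\nabla c_0$ and $v_0$ are bounded pointwise by $K$. Since also $\|n\|_{L^1}\le M$ and $\|v\|_{H^1}\le K$,
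\[
\|F\|_{L^4}\le K\big(\|v\|_{L^4}+\|n\|_{L^4}\big)\le K.
\]
Next, the field $\bar F=n_0v_0+(n_0^2+n_0)\nabla c_0$ does not depend on $x$, so $F_{\neq}=(F-\bar F)_{\neq}$. Moreover,
\[
F-\bar F=nv_{\neq}+n_{\neq}v_0+(n^2+n)\nabla c_{\neq}+n_{\neq}(n+n_0+1)\nabla c_0.
\]
Each term is a non-zero mode times a bounded function. Thus Lemmas \ref{lem:c} and \ref{lem:v} and \eqref{boot} give
\[
\|F_{\neq}\|_{L^2L^2}\le\|F-\bar F\|_{L^2L^2}\le K\big(\|v_{\neq}\|_{L^2L^2}+\|n_{\neq}\|_{L^2L^2}\big)\le K.\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{lem:local}}\label{sec:local}

From the previous sections we use only the linear facts \eqref{heat}, \eqref{q} and Lemma \ref{lem:S}. Here $A$ is fixed, and the constants in $\lesssim$ may depend on $A$ and on the Sobolev exponents.

\begin{proof}[Proof of Lemma \ref{lem:local}]
\textbf{Step I. Existence and uniqueness.}
Taking the divergence of the velocity equation gives $\Delta P=-2A\partial_xv_2+\nabla\cdot(ne_2-v\cdot\nabla v)$. With the Leray projection $\mathbb P=I-\nabla\Delta^{-1}\nabla\cdot$, that equation becomes
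\[
\cL v=H:=-Av_2e_1+2A\nabla\Delta^{-1}\partial_xv_2+\mathbb P(ne_2-v\cdot\nabla v).
\]
Both $\mathbb P$ and $\nabla\Delta^{-1}\partial_x$ are Fourier multipliers with bounded symbols. We solve
\begin{equation}\label{mild}
\begin{aligned}
n(t)&=S(t)\nin-\int_0^tS(t-s)\nabla\cdot F(s)\,ds,\\
v(t)&=S(t)\vin+\int_0^tS(t-s)H(s)\,ds.
\end{aligned}
\end{equation}
By its explicit formula, $S(t)$ is strongly continuous on $L^1$ and on each $H^r$. By \eqref{q} we have $q\ge t(k^2+\eta^2)/8$, and the change of variables $x\mapsto x-Aty$ is bounded on each $H^r$, uniformly for $t\le1$. Hence
\begin{equation}\label{smooth}
\|S(t)f\|_{H^{r+\sigma}}\lesssim t^{-\sigma/2}\|f\|_{H^r}\qquad(0<t\le1,\ r\in\R,\ \sigma\ge0).
\end{equation}
We also use the standard two-dimensional product estimates
\begin{equation}\label{product}
\|fg\|_{H^{r-1/2}}\lesssim\|f\|_{H^r}\|g\|_{H^{r+1}},\qquad
\|f^2\|_{H^r}\lesssim\|f\|_{L^\infty}\|f\|_{H^r}\qquad(r\ge0).
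\end{equation}

Let $X=(L^1\cap L^\infty)\times H^1$ and $Y=(L^1\cap L^4)\times H^{-1/2}$. The map $(n,v)\mapsto(F,H)$ is Lipschitz from bounded subsets of $X$ to $Y$. This follows from H\"older's inequality, $\|\nabla c\|_{H^1}\le\|n\|_{L^2}$, $H^1\subset L^2\cap L^4$, and \eqref{product} with $r=0$. By Lemma \ref{lem:S}, \eqref{heat} and \eqref{smooth}, the map $(F,H)\mapsto(S(t)\nabla\cdot F,S(t)H)$ has norm $\lesssim t^{-3/4}$ from $Y$ to $X$ for $t\le1$.

Since $t^{-3/4}$ is integrable, \eqref{mild} defines a contraction on a ball of
\[
\big(C([0,T];L^1)\cap L^\infty L^\infty\big)\times C([0,T];H^1),
\]
where $T>0$ depends only on $A$ and a bound for $\|(\nin,\vin)\|_X$. We obtain a unique maximal solution, whose $X$ norm is unbounded if $T^*<\infty$. The same estimates give $\|n(t)\|_{L^\infty}\le\|\nin\|_{L^\infty}+O(t^{1/4})$ as $t\to0$.

\textbf{Step II. Regularity.}
Suppose that $(n,v)$ is locally bounded on $(0,T^*)$ with values in $H^r\times H^{r+1}$. This holds for $r=0$. By \eqref{product}, $(\nabla\cdot F,H)$ is then locally bounded in $H^{r-3/2}\times H^{r-1/2}$. Restart \eqref{mild} at a positive time, and use \eqref{smooth} with $\sigma=1/4$ for the free terms and $\sigma=7/4$ for the integrals. This improves $r$ to $r+1/4$.

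By induction and interpolation with continuity in $L^2$, we get $n,v\in C((0,T^*);H^r)$ for every $r$. The equations then show that $n$, $v$ and their space derivatives are $C^1$ in time, so they hold classically. Finally,
\[
\cL(\nabla\cdot v)=\nabla\cdot H-A\partial_xv_2=0.
\]
Hence $\|\nabla\cdot v\|_{L^2}$ is nonincreasing, and $\nabla\cdot v=0$. This proves (i).

\textbf{Step III. The mass.}
Write $F=nw$ with $w=v+(n+1)\nabla c$. Kato's inequality gives $\cL|n|+\nabla\cdot(|n|w)\le0$ in distributions. Test this with a cutoff $\chi(y/R)$ and let $R\to\infty$. Since $n$ and $F$ are bounded in $L^1$ locally in time, we obtain $\|n(t)\|_{L^1}\le M$. The same test applied to the equation shows that $\int n$ is conserved. If $\nin\ge0$, then $\int|n|\le M=\int n$, so $n\ge0$. Together with Step I, this proves (ii) and (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} Andrews B. and Clutterbuck J. (2009). Lipschitz bounds for solutions of quasilinear parabolic equations in one space variable. J. Differential Equations, 246, 4268-4283.

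\bibitem{BH} Bedrossian J. and He S. (2017). Suppression of blow-up in Patlak-Keller-Segel via shear flows. SIAM J. Math. Anal., 49(6), 4722-4766.

\bibitem{CF} Cao X. and Fuest M. (2026). Absence of critical mass phenomena in one-dimensional critical quasilinear Keller-Segel systems. arXiv:2606.18006.

\bibitem{CWYZ} Chen Y., Wang W., Yang G. and Zhang Y. (2026). Global bounded solutions for a class of generalized Hillen-Painter models near Couette flow in $\R^2$. arXiv:2606.18592.

\bibitem{DSW} Deng S., Shi B. and Wang W. (2023). Suppression of blow-up in 3-D Keller-Segel model via Couette flow in whole space. arXiv:2311.18590.

\bibitem{Kel} Kelvin, Lord (Thomson W.) (1887). Stability of fluid motion: rectilineal motion of viscous fluid between two parallel planes. Phil. Mag., 24, 188-196.

\bibitem{KX} Kiselev A. and Xu X. (2016). Suppression of chemotactic explosion by mixing. Arch. Ration. Mech. Anal., 222, 1077-1112.

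\bibitem{Kru} Kruzhkov S. N. (1966). A priori estimate for the derivative of a solution of a parabolic equation and certain of its applications. Dokl. Akad. Nauk SSSR, 170(3), 501-504. See also Kruzhkov S. N. (1967). Nonlinear parabolic equations with two independent variables. Trudy Moskov. Mat. Obshch., 16, 329-346.

\bibitem{PH} Painter K. and Hillen T. (2002). Volume-filling and quorum-sensing in models for chemosensitive movement. Can. Appl. Math. Q., 10(4), 501-543.

\bibitem{Wang} Wang L. (2026). Global solvability with arbitrary mass for a chemotaxis-fluid model with sensitivity growth between linear and quadratic. arXiv:2610.19453.

\bibitem{WWZ} Wang L., Wang W. and Zhang Y. (2024). Stability of a class of supercritical volume-filling chemotaxis-fluid model near Couette flow. arXiv:2410.02214.

\bibitem{Win} Winkler M. (2010). Does a `volume-filling effect' always prevent chemotactic collapse? Math. Methods Appl. Sci., 33, 12-24.

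\bibitem{WD} Winkler M. and Djie K. C. (2010). Boundedness and finite-time collapse in a chemotaxis system with volume-filling effect. Nonlinear Anal., 72, 1044-1064.

\bibitem{ZZZ} Zeng L., Zhang Z. and Zi R. (2021). Suppression of blow-up in Patlak-Keller-Segel-Navier-Stokes system via the Couette flow. J. Funct. Anal., 280(10), 108967.

\end{thebibliography}
\end{document}
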